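\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Wave decay and gravitational instantons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that linear waves on every multi-centre Kaluza--Klein monopole decay at least logarithmically, uniformly in the Kaluza--Klein momentum. We also prove that no polynomial rate holds in general: for any sufficiently large number of centres, a set of ALE and ALF gravitational instantons of positive measure traps scalar and gravitational waves for times which are exponential in a power of the frequency.
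\end{abstract}

\tableofcontents

\section{Introduction}

The rate at which linear waves leave a bounded region is a basic question in geometric analysis, and a first step in deciding whether a spacetime is stable. The answer is governed by the trapped geodesics. On spaces with Euclidean or conical ends, decay is at least logarithmic whatever the trapping \cite{Burq,CV,Moschidis}. Stable trapping rules out anything faster for Kerr--AdS black holes \cite{HS}, ultracompact stars \cite{Keir1}, black strings and rings \cite{Benomio}, and solitons in supergravity \cite{ERS,GK,Keir2}.

In this article we consider the static vacuum spacetimes $\R\times M$, where $M$ is a gravitational instanton of cyclic type. These are supersymmetric and have no horizon, ergoregion, matter or cosmological constant. It is natural to ask whether waves on them always decay at a polynomial rate. When the end of $M$ is a circle bundle, one may also ask whether there is any uniform rate at all. To our knowledge both questions were open. We show that the answer to the first is no and the answer to the second is yes.

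\subsection{Gibbons--Hawking spaces}

\begin{dfn}\label{dfn:GH}
Let $m\in\{0,1\}$, let $x_1,\dots,x_n\in\R^3$ be distinct, with $n\geq1$, and set
\begin{equation}
V=m+\sum_{j=1}^n\frac1{2|x-x_j|},\qquad g=V^{-1}\eta^2+Vg_{\R^3}.
\end{equation}
Here $\eta$ is a connection with curvature $-*\dd V$ on a $\mathrm U(1)$-bundle over $\R^3\setminus\{x_1,\dots,x_n\}$. Adding a point over each \emph{centre} $x_j$ gives a complete hyperk\"ahler 4-manifold $(M,g)$ with a projection $\pi:M\to\R^3$ \cite{GH}. We call it a \emph{Gibbons--Hawking space}. It is ALE if $m=0$ and ALF if $m=1$.
\end{dfn}

\begin{eg}
For $m=1$ the manifold $M$ is a multi-Taub--NUT space, and $(\R\times M,-\dd t^2+g)$ is the multi-centre Kaluza--Klein monopole \cite{GP,Sorkin}. Any other positive value of $m$ reduces to this one by scaling.
\end{eg}

\subsection{Results}

Let $\Delta\geq0$ be the Laplacian of $g$. A \emph{wave} will mean a complex-valued solution of $\partial_t^2u+\Delta u=0$ with smooth compactly supported Cauchy data. For $K\subseteq M$ and $k\geq1$ we write
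\begin{equation}
E_K(u,t)=\int_K|\partial_tu|^2+|\dd u|^2,\qquad E(u)=E_M(u,0),\qquad E_k(u)=\sum_{j=0}^kE(\partial_t^ju).
\end{equation}
Our first main result is the upper bound.

\begin{thm}\label{thm:upper}
Let $M$ be an ALF Gibbons--Hawking space, let $K\subseteq M$ be compact and let $k\geq1$. There is $C>0$ such that every wave satisfies
\begin{equation}
\frac1T\int_0^TE_K(u,t)\,\dd t\leq\frac{C}{(\log T)^{2k}}E_k(u)\qquad\text{for all }T\geq2.
\end{equation}
\end{thm}

No symmetry of $u$ is assumed, and $C$ does not depend on the support of the data. Our second main result says that the logarithm is really there.

\begin{thm}\label{thm:lower}
There is $n_0$ with the following property. For $m\in\{0,1\}$ and each $n\geq n_0$, there is a non-empty open set of configurations $(x_1,\dots,x_n)$, almost every one of which has a compact set $K\subseteq M$ as follows. For each $k\geq1$ there is $c>0$ such that, for all large $T$, some non-zero circle-invariant wave with data supported in $K$ satisfies
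\begin{equation}
E_K(u,t)\geq\frac{c}{(\log T)^{60k}}E_k(u)\qquad\text{for all }0\leq t\leq T.
\end{equation}
\end{thm}

\begin{rmk}
The exponents in the two theorems do not match, and we do not determine the optimal one. Together, the theorems show that the worst decay rate among Kaluza--Klein monopoles lies between two inverse powers of $\log T$.
\end{rmk}

The hyperk\"ahler structure converts scalar waves into gravitational ones. For a solution $h$ of the linearised vacuum Einstein equations on $\R\times M$, let $\mathcal E_h$ be the linearisation of the curvature components $R_{0i0j}$. This tensor is gauge invariant.

\begin{cor}\label{cor:gravity}
Let $M$ and $K$ be as in Theorem \ref{thm:lower} and let $k\geq1$. There is $c>0$ such that, for all large $T$, the linearised vacuum equations have a non-zero solution $h$, with smooth data supported in $K$, for which
\begin{equation}
\norm{\mathcal E_h(t)}_{L^2(K)}\geq\frac{c}{(\log T)^{30k}}\big(\norm{h(0)}_{H^{k+2}}+\norm{\partial_th(0)}_{H^{k+1}}\big),\qquad 0\leq t\leq T.
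\end{equation}
\end{cor}

Theorem \ref{thm:upper} rests on a resolvent estimate which holds through all the Kaluza--Klein thresholds $\lambda=s^2$, $s\in\Z$. We write $M_R=\pi^{-1}(\{|x|<R\})$.

\begin{thm}\label{thm:resolvent}
Let $M$ be an ALF Gibbons--Hawking space and let $R>0$. There is $C>0$ such that, for all $\lambda\geq0$, $0<\varepsilon\leq1$ and $f\in L^2$ supported in $M_R$,
\begin{equation}
\norm{(\Delta-\lambda-\ii\varepsilon)^{-1}f}_{H^1(M_R)}\leq e^{C(1+\sqrt\lambda)}\norm f_{L^2}.
\end{equation}
In particular, the spectrum of $\Delta$ is purely absolutely continuous.
\end{thm}

\begin{rmk}
Acharya, Cabrera, Corbo and Lotay \cite{ACCL} proved that these manifolds have no $L^2$ eigenfunctions, which gives no rate of decay. We use their reduction to magnetic Schr\"odinger operators in radial gauge and their positivity argument below threshold. The estimates of \cite{Burq,CV,Moschidis} do not apply to an end with a circle fibre of bounded length.
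\end{rmk}

\begin{rmk}
Theorem \ref{thm:upper} does not extend to all ALF gravitational instantons. The Atiyah--Hitchin manifold, whose mass is negative, has $L^2$ eigenfunctions \cite{GM}. The trapping in Theorem \ref{thm:lower} has a different origin, since it occurs for non-negative mass and for waves with no Kaluza--Klein momentum.
\end{rmk}

The geodesics behind Theorem \ref{thm:lower} also have an interpretation in celestial mechanics.

\begin{cor}\label{cor:ncentre}
Let $Z>0$, $H_0\geq0$ and $n\geq n_0$. For a non-empty open set of configurations in $\R^3$, the Hamiltonian $\frac12|p|^2-\sum_{j=1}^nZ|x-x_j|^{-1}$ has an elliptic, collision-free periodic orbit of energy $H_0$.
\end{cor}

\begin{rmk}
This cannot happen in the plane at positive energy, where the Jacobi metric is negatively curved \cite{KK}. In space, Knauf \cite{Knauf} proved hyperbolicity at large energies for centres in general position. Corollary \ref{cor:ncentre} shows that his conclusion does not extend to all positive energies. Ellipticity is a dynamical notion, unrelated to the stability for the length functional studied in \cite{Oliveira}.
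\end{rmk}

\subsection{Summary}

In Section \ref{sec:dfns} we fix notation. In Section \ref{sec:trap} we construct elliptic closed geodesics. The key point is that, near a curve, any positive harmonic function is the potential of a positive charge distribution.

In Section \ref{sec:quasi} we build quasimodes along these geodesics and prove Theorem \ref{thm:lower}. In Section \ref{sec:ALF} we prove Theorems \ref{thm:resolvent} and \ref{thm:upper}. In Section \ref{sec:gravity} we prove Corollary \ref{cor:gravity}, and Section \ref{sec:physics} contains some physical remarks.

\section{Definitions}\label{sec:dfns}

Unlabelled norms are $L^2$ norms. The positive constants $c,C$ may change from line to line. They never depend on the frequency, the circle weight or $\varepsilon$.

\subsection{Circle weights}

The circle action splits $L^2(M)$ into subspaces of weight $s\in\Z$, which are preserved by $\Delta$. A function $u$ of weight $s$ corresponds to a section, also written $u$, of a Hermitian line bundle over $\R^3\setminus\{x_1,\dots,x_n\}$. This bundle has a unitary connection $\nabla_s$ with curvature $\pm\ii s*\dd V$. As in \cite[Section 6]{ACCL}, the form of the metric gives
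\begin{gather}
\Delta u=V^{-1}\big(\nabla_s^*\nabla_su+s^2V^2u\big),\label{eq:reduce}\\
\norm u^2=2\pi\int V|u|^2\,\dd x,\qquad\norm{\dd u}^2=2\pi\int\big(|\nabla_su|^2+s^2V^2|u|^2\big)\,\dd x.\label{eq:norms}
\end{gather}
The last two formulae also hold over any circle-invariant subset.

For $s=0$ the operator in \eqref{eq:reduce} is $V^{-1}\Delta_{\R^3}$. It has the same principal symbol as the Laplacian of $Vg_{\R^3}$. The geodesics of this metric are, up to parametrisation, the solutions of
\begin{equation}\label{eq:Newton}
\ddot x=\tfrac12\nabla V(x),\qquad|\dot x|^2=V(x).
\end{equation}

\subsection{Elliptic geodesics}

\begin{dfn}
A closed geodesic in a Riemannian 3-manifold is \emph{elliptic} if its linear Poincar\'e map has four distinct eigenvalues $e^{\pm2\pi\ii\alpha_1}$, $e^{\pm2\pi\ii\alpha_2}$, with $\alpha=(\alpha_1,\alpha_2)\in\R^2$. It is \emph{Diophantine} if, in addition, there is $c>0$ with
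\begin{equation}\label{eq:Dio}
|l+\kappa\cdot\alpha|\geq c|\kappa|^{-3}\qquad\text{for all }l\in\Z,\ \kappa\in\Z^2\setminus\{0\}.
\end{equation}
\end{dfn}

Condition \eqref{eq:Dio} is unaffected by changing the sign of an $\alpha_j$ or adding an integer to it. We shall use the following consequence of a theorem of Kleinbock and Margulis \cite[Theorem A]{KM}.

\begin{thm}\label{thm:KM}
Let $\mathcal O\subseteq\R^d$ be open and connected, and let $\alpha:\mathcal O\to\R^2$ be real analytic with image not contained in a line. Then $\alpha(x)$ satisfies \eqref{eq:Dio}, for some $c=c(x)>0$, for almost every $x\in\mathcal O$.
\end{thm}

\section{Trapping}\label{sec:trap}

In this section we prove the following.

\begin{prop}\label{prop:trap}
There is $n_0$ such that, for $m\in\{0,1\}$ and $n\geq n_0$, there is a non-empty open set of configurations for which $Vg_{\R^3}$ has an embedded elliptic closed geodesic avoiding the centres. For almost every configuration in this set the geodesic is Diophantine.
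\end{prop}

\subsection{A model potential}

We use cylindrical coordinates $(\rho,\vartheta,z)$ and let $\mathcal C=\{\rho=1,\ z=0\}$. A \emph{tube} will mean a set $\{\operatorname{dist}(\cdot,\mathcal C)\leq d\}$ with $0<d<1$. For $a\in I=[\frac25,\frac12]$ set
\begin{equation}
W_a=1-(2+a)\log\rho+\frac a2\big(\rho^2-1-2z^2\big).
\end{equation}
This function is harmonic for $\rho>0$, equals $1$ on $\mathcal C$, and is affine in $a$.

\begin{lem}\label{lem:model}
The circle $\mathcal C$ is an elliptic closed geodesic of $W_ag_{\R^3}$, with exponents $\alpha=(\sqrt{2-a},\sqrt a)$.
\end{lem}

\begin{proof}
On $\mathcal C$ we have $\partial_\rho W_a=-2$ and $\partial_zW_a=0$, so $\vartheta=t$ solves \eqref{eq:Newton}. With angular momentum $J=\rho^2\dot\vartheta$, the remaining equations are
\begin{equation}
\ddot\rho=J^2\rho^{-3}+\tfrac12\partial_\rho W_a,\qquad\ddot z=\tfrac12\partial_zW_a.
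\end{equation}
The energy constraint in \eqref{eq:Newton} forces the first variation of $J$ to vanish. Since $\partial_\rho^2W_a=2+2a$ and $\partial_z^2W_a=-2a$ on $\mathcal C$, the linearised equations are
\begin{equation}
\delta\ddot\rho=-(2-a)\,\delta\rho,\qquad\delta\ddot z=-a\,\delta z.
\end{equation}
The period is $2\pi$, which gives the exponents. For $a\in I$ we have $\alpha_1\in(1.22,1.27)$ and $\alpha_2\in(0.63,0.71)$. Hence the four eigenvalues lie in four fixed disjoint arcs of the unit circle.
\end{proof}

\subsection{Positive charges}

We now realise the model using positive charges only.

\begin{lem}\label{lem:charges}
There are $q>0$ and a tube $T'$ with the following property. For each $a\in I$ there is a positive measure $\mu_a$ of mass $q$, with compact support disjoint from $T'$, such that $\mu_a*|x|^{-1}=W_a$ on $T'$.
\end{lem}

\begin{proof}
Choose a tube $T_0$ on which $\frac12\leq W_a\leq2$ for all $a\in I$. Let $G$ be the Newtonian potential of the uniform probability measure on $\mathcal C$, and choose $q>0$ with $qG<\frac12$ on $\partial T_0$. Define
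\begin{equation}
P_a=\min(W_a,qG)\ \text{ on }T_0,\qquad P_a=qG\ \text{ outside }T_0.
\end{equation}
Near $\partial T_0$ the minimum is $qG$, so $P_a$ is superharmonic on $\R^3$. It equals $qG$ outside a compact set. By the Riesz decomposition, it is therefore the potential of a compactly supported positive measure $\mu_a$ of mass $q$.

Since $G\to+\infty$ at $\mathcal C$, there is a tube $T'$ in the interior of $T_0$ on which $qG>2$. In a neighbourhood of $T'$ we have $P_a=W_a$, which is harmonic, so $\mu_a$ vanishes there.
\end{proof}

\subsection{Point charges}

\begin{proof}[Proof of Proposition \ref{prop:trap}]
Fix a tube $T_1$ in the interior of $T'$. Multiplying $V$ by a constant does not change the geodesics, so we work with
\begin{equation}
\hat V=\frac{2q}nV=\frac{2qm}n+\frac qn\sum_{j=1}^n\frac1{|x-x_j|}.
\end{equation}
For $\epsilon>0$, let $\mathcal O_n$ be the open set of configurations of $n$ distinct points outside $T'$ such that $\sup_{T_1}|\hat V-W_a|<\epsilon$ for some $a\in I$.

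The functions involved are harmonic, so this controls all derivatives on a smaller tube. We apply the implicit function theorem to the Poincar\'e map, using Lemma \ref{lem:model}. If $\epsilon$ is small, independently of $n$, then each configuration in $\mathcal O_n$ has a unique closed geodesic close to $\mathcal C$. Simple eigenvalues of a symplectic map cannot leave the unit circle under small perturbations, so this geodesic is elliptic. Its exponents define a real analytic map $\alpha:\mathcal O_n\to\R^2$. They tend to $(\sqrt{2-a},\sqrt a)$ as $\sup_{T_1}|\hat V-W_a|\to0$.

By Theorem \ref{thm:KM}, it remains to find a component of $\mathcal O_n$ whose image is not contained in a line. Let $a_0$ and $a_1$ be the endpoints of $I$. Choose sequences $(y_j)$ and $(y_j')$ outside $T'$, with all points distinct, which are equidistributed for $\mu_{a_0}/q$ and $\mu_{a_1}/q$ respectively. For $0\leq i\leq n$ consider the configuration
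\begin{equation}
X_i=(y_1,\dots,y_{n-i},y_i',\dots,y_1').
\end{equation}
As $W_a$ is affine in $a$, the potential $\hat V$ of $X_i$ differs on $T_1$ from $W_{a_0+(a_1-a_0)i/n}$ by $o(1)$ as $n\to\infty$, uniformly in $i$.

We can pass from $X_i$ to $X_{i+1}$ by moving one point along a path outside $T'$ which avoids the other points. This changes $\hat V$ on $T_1$ by $O(1/n)$. For large $n$, all the $X_i$ thus lie in one component of $\mathcal O_n$.

The exponents of $X_0$, $X_{\lfloor n/2\rfloor}$ and $X_n$ converge to three distinct points of the circle $\alpha_1^2+\alpha_2^2=2$. For large $n$ they are therefore not collinear, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ncentre}]
Orbits of energy $H_0$ are reparametrised geodesics of $(H_0+\sum_jZ|x-x_j|^{-1})g_{\R^3}$. After a dilation of $\R^3$, this metric is a constant multiple of $Vg_{\R^3}$ with $m\in\{0,1\}$. Now apply Proposition \ref{prop:trap}.
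\end{proof}

\section{Quasimodes}\label{sec:quasi}

Quasimodes with errors $O(N^{-\infty})$ along an elliptic geodesic are classical \cite{Ralston}. Exponentially small errors for elliptic periodic rays were obtained in the analytic category by Cardoso and Popov \cite{CP}. We give a direct proof of the version we need, which assumes only \eqref{eq:Dio}.

\subsection{Construction}

\begin{prop}\label{prop:quasi}
Suppose that $Vg_{\R^3}$ has an embedded Diophantine elliptic closed geodesic $\gamma$ avoiding the centres. Let $K$ be the preimage under $\pi$ of a compact neighbourhood of $\gamma$. For all large integers $N$, there are circle-invariant $u_N\in C^\infty(M)$ supported in $K$ and $\tau_N\in[cN,CN]$ such that, for every $j\geq0$,
\begin{equation}
\norm{u_N}=1,\qquad\norm{u_N}_{H^j}\leq C_jN^j,\qquad\norm{(\Delta-\tau_N^2)u_N}_{H^j}\leq C_je^{-cN^{1/30}}.
\end{equation}
\end{prop}

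\begin{proof}
We work on $\R^3$ with $\mathcal L=V^{-1}\Delta_{\R^3}$, which is symmetric for the measure $V\dd x$ and has analytic coefficients near $\gamma$. Multiplying $V$ by a constant only rescales $\mathcal L$, so we may assume that $\gamma$ has length $2\pi$. Gradients and inner products in this proof are those of $Vg_{\R^3}$, extended complex bilinearly. We divide the argument into four steps.

\paragraph{Step 1: the phase.}
This step is standard, see \cite{Ralston}. Let $(\theta,y)$ be Fermi coordinates, where $\theta$ is arclength and $y$ is normal to $\gamma$. Write the Jacobi equation as $Y''+\mathcal KY=0$. There are complex normal Jacobi fields $Y_1,Y_2$ with $Y_j(\theta+2\pi)=e^{2\pi\ii\alpha_j}Y_j(\theta)$.

The Wronskian of two eigenvectors of the Poincar\'e map vanishes unless their eigenvalues have product $1$. After rescaling the $Y_j$, and conjugating some of them if necessary, the matrix $Y=(Y_1,Y_2)$ therefore satisfies
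\begin{equation}
Y^TY'=(Y')^TY,\qquad Y^*Y'-(Y')^*Y=2\ii\,\mathrm{Id}.
\end{equation}
Hence $Y$ is invertible, and $\Gamma=Y'Y^{-1}$ is periodic and symmetric with $\operatorname{Im}\Gamma>0$. It also satisfies $\Gamma'+\Gamma^2+\mathcal K=0$. It follows that
\begin{equation}
\Phi=\theta+\tfrac12\ip{\Gamma y}y\qquad\text{satisfies}\qquad\ip{\dd\Phi}{\dd\Phi}=1+O(|y|^3).
\end{equation}
Since $N$ is an integer, $e^{\ii N\Phi}$ is single valued.

Define complex coordinates $\zeta=(\zeta_1,\zeta_2)$ by $y=\sum_j\zeta_je^{-\ii\alpha_j\theta}Y_j(\theta)$. They are periodic in $\theta$, and $|\zeta|$ is comparable to $|y|$. All our coefficients extend to bounded periodic holomorphic functions on a set $\{|\operatorname{Im}\theta|<2\sigma,\ |\zeta_j|<r_0\}$. In these coordinates
\begin{equation}
\nabla\Phi=\partial_\theta+\ii\sum_j\alpha_j\zeta_j\partial_{\zeta_j}+O(|\zeta|)\partial_\theta+O(|\zeta|^2)\partial_\zeta.
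\end{equation}

\paragraph{Step 2: conjugation.}
A direct calculation gives
\begin{equation}
N^{-1}e^{-\ii N\Phi}(\mathcal L-N^2)e^{\ii N\Phi}=N\big(\ip{\dd\Phi}{\dd\Phi}-1\big)-2\ii\nabla\Phi+\ii\mathcal L\Phi+N^{-1}\mathcal L.
\end{equation}
Choose a periodic analytic function $p(\theta)$ such that $-2\ii p'+\ii(\mathcal L\Phi)(\theta,0)$ is a constant $c_0$. After a further conjugation by $e^p$, the operator becomes $c_0+D+\mathcal R$, where
\begin{align}
D&=-2\ii\Big(\partial_\theta+\ii\sum_j\alpha_j\zeta_j\partial_{\zeta_j}\Big),\\
\mathcal R&=N\,O(|\zeta|^3)+O(|\zeta|)+O(|\zeta|)\partial_\theta+O(|\zeta|^2)\partial_\zeta+N^{-1}e^{-p}\mathcal Le^p.\label{eq:R}
\end{align}
The $O(\cdot)$ coefficients are holomorphic and independent of $N$. Note that $D$ multiplies $e^{\ii l\theta}\zeta^\kappa$ by $2(l+\kappa\cdot\alpha)$.

\paragraph{Step 3: the amplitude.}
Put $r=N^{-2/5}$ and $J=\lfloor N^{1/30}\rfloor$. Let $\mathcal W$ be the Banach algebra of series
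\begin{equation}
b=\sum_{l\in\Z,\ \kappa\in\Z_{\geq0}^2}b_{l\kappa}e^{\ii l\theta}\zeta^\kappa,\qquad\norm b_{\mathcal W}=\sum|b_{l\kappa}|e^{\sigma|l|}r^{|\kappa|}.
\end{equation}
Let $\Pi_J$ be the projection onto the terms with $|l|,|\kappa|\leq J$, and let $\Pi_0$ be the projection onto the constant term. Set $\Pi=\Pi_J-\Pi_0$.

By the Cauchy estimates, a coefficient which is $O(|\zeta|^d)$ has norm $O(r^d)$. On $\Pi_J\mathcal W$, the operators $\partial_\theta$ and $\partial_{\zeta_j}$ have norms at most $J$ and $J/r$. Hence \eqref{eq:R} and \eqref{eq:Dio} give
\begin{equation}
\norm{\mathcal R\Pi_J}\leq C\big(Nr^3+rJ+N^{-1}r^{-2}J^2\big)\leq CN^{-1/5}J^2,\qquad\norm{D^{-1}\Pi}\leq CJ^3.
\end{equation}
The product of these bounds is $O(N^{-1/30})$. Write $e(b)=\Pi_0\mathcal R(1+b)$. For large $N$, the map
\begin{equation}
b\longmapsto D^{-1}\big(e(b)\,b-\Pi\mathcal R(1+b)\big)
\end{equation}
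is therefore a contraction of the ball $\norm b_{\mathcal W}\leq\frac12$ in $\Pi\mathcal W$. Let $b$ be its fixed point, and put $A=1+b$ and $e=e(b)$. Then
\begin{equation}
(D+\mathcal R-e)A=(1-\Pi_J)\mathcal RA,\qquad|e|\leq\norm{\mathcal RA}_{\mathcal W}\leq1.
\end{equation}
For real $\theta$ and $|\zeta_j|\leq r/2$, we deduce that
\begin{equation}\label{eq:tail}
\tfrac12\leq|A|\leq\tfrac32,\qquad|(D+\mathcal R-e)A|\leq\max(e^{-\sigma J},2^{-J}).
\end{equation}

\paragraph{Step 4: conclusion.}
Let $\chi$ be a fixed cutoff function, equal to $1$ near $0$, with support so small that $|\zeta_j|\leq r/2$ on the support of $\chi(|y|/r)$. Set
\begin{equation}
u=\chi(|y|/r)\,e^{\ii N\Phi+p}A,\qquad\lambda_N=N^2+N(c_0+e).
\end{equation}
The modulus of $e^{\ii N\Phi}$ lies between $e^{-CN|y|^2}$ and $e^{-cN|y|^2}$. Hence $\norm u^2$ is comparable to $N^{-1}$. The Cauchy estimates for $A$ then give $\norm u_{H^j}\leq C_jN^j\norm u$.

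On the support of the derivatives of the cutoff we have $|e^{\ii N\Phi}|\leq e^{-cN^{1/5}}$. Together with \eqref{eq:tail}, this gives
\begin{equation}
\norm{(\mathcal L-\lambda_N)u}\leq e^{-cN^{1/30}}\norm u.
\end{equation}
Since $\mathcal L$ is symmetric, $|\operatorname{Im}\lambda_N|\leq e^{-cN^{1/30}}$, so we may replace $\lambda_N$ by $\tau_N^2=\operatorname{Re}\lambda_N$. The $H^j$ estimate for the error follows by interpolating between this bound and the polynomial bound in $H^{2j}$. Finally, we pull $u$ back to $M$ and normalise it.
\end{proof}

\subsection{Slow decay}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Take a configuration with a Diophantine geodesic from Proposition \ref{prop:trap}, and apply Proposition \ref{prop:quasi}. Let $u$ be the wave with data $(u_N,\ii\tau_Nu_N)$, so that $E_k(u)\leq CN^{2k+2}$. The difference $v=u-e^{\ii\tau_Nt}u_N$ has zero data and satisfies
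\begin{equation}\label{eq:Duhamel}
\partial_t^2v+\Delta v=-e^{\ii\tau_Nt}(\Delta-\tau_N^2)u_N.
\end{equation}
The energy inequality gives $E_M(v,t)^{1/2}\leq Cte^{-cN^{1/30}}$. Since $u_N$ is supported in $K$,
\begin{equation}
E_K(u,t)^{1/2}\geq\tau_N-Cte^{-cN^{1/30}}.
\end{equation}
Choose $N=\lceil(C_1\log T)^{30}\rceil$, with $C_1$ a large constant. For $0\leq t\leq T$ we obtain $E_K(u,t)\geq cN^2\geq cN^{-2k}E_k(u)$, which is the claim.
\end{proof}

\section{The resolvent on ALF gravitational instantons}\label{sec:ALF}

Throughout this section $m=1$, $r=|x|$ and $\tau=1+\sqrt\lambda$. The sets $M_R$ are circle invariant, so it suffices to prove Theorem \ref{thm:resolvent} for $f$ of a single weight $s$, with constants independent of $s$. We may also enlarge $R$. We write
\begin{equation}
u=(\Delta-\lambda-\ii\varepsilon)^{-1}f,\qquad X=\norm u_{H^1(M_{R+1})}.
\end{equation}
Pairing the equation with $u$ gives $\varepsilon\norm u^2\leq\norm fX$ and $\norm{\dd u}^2\leq\lambda\norm u^2+\norm fX$. Hence
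\begin{equation}\label{eq:eps}
\varepsilon\norm u\big(\norm u+\norm{\dd u}\big)\leq2\tau\norm fX.
\end{equation}

\subsection{An estimate on the end}

As $r\to\infty$ we have
\begin{equation}\label{eq:asymp}
V=1+\frac n{2r}+O(r^{-2}),\qquad\partial_rV=-\frac n{2r^2}+O(r^{-3}),
\end{equation}
and the part of $\nabla V$ tangent to the spheres is $O(r^{-3})$.

Radial parallel transport lets us view $v=ru$ as a function of $r$, with values in the $L^2$ sections of a fixed line bundle over the unit sphere. The connection on the sphere of radius $r$ becomes a family $D_r$. Its derivative $\partial_rD_r$ is the contraction of the curvature with $\partial_r$, pulled back to the unit sphere. It is therefore multiplication by a 1-form of size $O(|s|r^{-2})$. For $r\geq R$, equation \eqref{eq:reduce} becomes
\begin{equation}\label{eq:radial}
-v''+r^{-2}D_r^*D_rv-Uv-\ii\varepsilon Vv=0,\qquad U=\lambda V-s^2V^2.
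\end{equation}
Norms of functions of $r$, such as $\norm v$, are taken over the unit sphere. Fix a cutoff $\chi_0(r)$ which vanishes for $r\leq R$ and equals $1$ for $r\geq R+1$.

The next lemma adapts the spherical energy method of \cite{CV,Datchev} to the operators \eqref{eq:radial}.

\begin{lem}\label{lem:exterior}
There is $C_0>0$, depending only on $M$, such that the following holds for large $R$. Let $w>0$ and $\varphi$ be bounded smooth functions on $[R,\infty)$ with
\begin{equation}
w^2/r^2\leq w'\leq w/r,\qquad\varphi'\geq0,\qquad\varphi(R+1)=0,
\end{equation}
and with $\varphi'$ bounded. Suppose that
\begin{equation}
B=\big(w(U+\varphi'^2)\big)'-\frac{w\varphi''^2}{4\varphi'}-C_0s^2wr^{-5}\geq0,
\end{equation}
where the middle term is zero if $\varphi'=0$. Then $y=e^\varphi\chi_0v$ satisfies
\begin{equation}\label{eq:exterior}
\int_R^\infty\Big(\tfrac12w'\norm{y'}^2+\ip{By}y\Big)\dd r\leq CX^2+C(\sup w)(1+\sup\varphi')e^{2\sup\varphi}\,\tau\norm fX,
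\end{equation}
where $C$ depends only on $M$ and $R$.
\end{lem}

\begin{proof}
Let $G=-2\chi_0'v'-\chi_0''v$. It is supported in $[R,R+1]$, and $\int\norm G^2\,\dd r\leq CX^2$. By \eqref{eq:radial},
\begin{equation}
y''-r^{-2}D_r^*D_ry+(U+\varphi'^2)y=2\varphi'y'+\varphi''y-\ii\varepsilon Vy-e^\varphi G.
\end{equation}
Put $F=\norm{y'}^2-r^{-2}\norm{D_ry}^2+\ip{(U+\varphi'^2)y}y$. Differentiating, we find
\begin{align}
(wF)'={}&(w'+4w\varphi')\norm{y'}^2+\Big(\frac{2w}r-w'\Big)r^{-2}\norm{D_ry}^2+\ip{(w(U+\varphi'^2))'y}y\notag\\
&-2wr^{-2}\operatorname{Re}\ip{(\partial_rD_r)y}{D_ry}+2w\varphi''\operatorname{Re}\ip y{y'}\notag\\
&-2w\operatorname{Re}\ip{\ii\varepsilon Vy+e^\varphi G}{y'}.
\end{align}
The coefficient of $\norm{D_ry}^2$ is at least $wr^{-3}$. The two terms on the second line are bounded in absolute value, respectively, by
\begin{equation}
wr^{-3}\norm{D_ry}^2+C_0s^2wr^{-5}\norm y^2\qquad\text{and}\qquad4w\varphi'\norm{y'}^2+\frac{w\varphi''^2}{4\varphi'}\norm y^2.
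\end{equation}
Moreover, $\varphi\leq0$ on the support of $G$ and $w^2\leq r^2w'$. Hence
\begin{equation}
2we^\varphi\norm G\norm{y'}\leq\tfrac12w'\norm{y'}^2+2r^2\norm G^2.
\end{equation}
Altogether,
\begin{equation}
(wF)'\geq\tfrac12w'\norm{y'}^2+\ip{By}y-2r^2\norm G^2-C\varepsilon w\norm y\norm{y'}.
\end{equation}
We have $F(R)=0$. Since $u\in H^1(M)$, the function $F$ is integrable, so $wF\to0$ along some sequence $r\to\infty$. Integrating, and using \eqref{eq:eps} for the last term, gives \eqref{eq:exterior}.
\end{proof}

For $L\geq R$ we shall use the weight
\begin{equation}\label{eq:wL}
w_L=\frac{Lr}{r+L}.
\end{equation}
It satisfies the conditions on $w$ in Lemma \ref{lem:exterior}. In addition, $w_L'\geq\frac14$ on $[R,L]$ and $w_L'/w_L\geq R/(2r^2)$ on $[R,\infty)$.

\subsection{Near and below a threshold}

For $\lambda$ close to $s^2$ the energy $\lambda-s^2$ is too small to be useful. For $s\neq0$ we use instead that the Coulomb tail of $-U$ is repulsive, and that any given compact set is classically forbidden.

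\begin{lem}\label{lem:threshold}
For large $R$ there are $\delta,C>0$ such that $X\leq C\tau\norm f$ in each of the following cases:
\begin{itemize}
\item[(a)] $s\neq0$ and $\lambda\leq s^2$;
\item[(b)] $s\neq0$ and $s^2\leq\lambda\leq(1+\delta)s^2$;
\item[(c)] $s=0$ and $\lambda\leq\delta$.
\end{itemize}
\end{lem}

\begin{proof}
In case (a) we have $s^2V-\lambda\geq s^2(V-1)$. This is positive everywhere and is at least $cs^2V$ on $M_{R+1}$. By \eqref{eq:norms},
\begin{equation}
cX^2\leq\norm{\dd u}^2-\lambda\norm u^2\leq\norm fX,
\end{equation}
which proves the claim.

For the other cases let $L>R+1$ and $\delta\leq\frac12$. We claim that
\begin{equation}\label{eq:Morawetz}
\int_{R+1}^Lr^{-2}\norm v^2\,\dd r\leq CX^2+C_L\tau\norm fX,
\end{equation}
with $C$ independent of $L$ and $\delta$. In both cases we apply Lemma \ref{lem:exterior} with $\varphi=0$.

In case (b) take $w=1-1/r$. For large $R$, \eqref{eq:asymp} gives
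\begin{equation}
U\geq-Cs^2/r,\qquad U'=(\lambda-2s^2V)\partial_rV\geq s^2/(8r^2).
\end{equation}
Thus $B\geq cr^{-2}$ for large $R$, and \eqref{eq:Morawetz} follows.

In case (c) take $w=w_L$. For large $R$ we have $B=\lambda(wV)'\geq\lambda(w'-Cwr^{-2})\geq0$. Then \eqref{eq:Morawetz} follows from Hardy's inequality $\int_R^Lr^{-2}\norm y^2\leq4\int_R^L\norm{y'}^2$, which holds because $y(R)=0$.

Now let $\chi$ equal $1$ for $r\leq R+1$, vanish for $r\geq L$, and be affine in $\log r$ in between. Put $\ell=\log(L/(R+1))$. Pairing the equation with $\chi^2u$ and using \eqref{eq:Morawetz}, we obtain
\begin{align}
\norm{\dd(\chi u)}^2-\lambda\norm{\chi u}^2&=\operatorname{Re}\ip fu+\norm{u\,\dd\chi}^2\notag\\
&\leq\norm fX+2\pi\ell^{-2}\big(CX^2+C_L\tau\norm fX\big).\label{eq:IMS}
\end{align}
We show that, if $\delta$ is small depending on $L$, the left-hand side is at least $cX^2$ with $c$ independent of $L$.

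In case (b) choose $\delta$ so that $V-1\geq2\delta$ for $r\leq L$. Then $s^2V-\lambda\geq\frac12s^2(V-1)$ on the support of $\chi$, and we argue as in case (a).

In case (c) we use the Sobolev inequality on $\R^3$ and the fact that $V\in L^{3/2}_{\mathrm{loc}}$. These give $X^2\leq C\norm{\dd(\chi u)}^2$ and $\norm{\chi u}^2\leq C_L'\norm{\dd(\chi u)}^2$. We choose $\delta\leq1/(2C_L')$.

Finally, we fix $L$ so large that the $X^2$ term on the right of \eqref{eq:IMS} can be absorbed. This fixes $\delta$ and completes the proof.
\end{proof}

\subsection{Above a threshold}

We need the standard estimate for propagation of smallness.

\begin{lem}\label{lem:smallness}
Let $\Omega\Subset M$ be open and connected, and let $\omega,\Omega_0\Subset\Omega$ be open and non-empty. There are $C>0$ and $\beta\in(0,1)$ such that, whenever $\tau\geq1$, $|z|\leq\tau^2$ and $(\Delta-z)u=f$ in $\Omega$,
\begin{equation}
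\norm u_{H^1(\Omega_0)}\leq e^{C\tau}\big(\norm u_{L^2(\omega)}+\norm f\big)^\beta\big(\norm u_{L^2(\Omega)}+\norm f\big)^{1-\beta}.
\end{equation}
\end{lem}

This is the interpolation inequality of \cite{LR} (see also \cite{ARRV}) for the elliptic operator $\Delta-\partial_t^2$, applied to $e^{t\sqrt z}u$, combined with the Caccioppoli inequality.

\begin{lem}\label{lem:above}
Let $\delta>0$. For large $R$ there is $C>0$ such that $X\leq e^{C\tau}\norm f$ whenever $\lambda\geq\max(\delta,(1+\delta)s^2)$.
\end{lem}

\begin{proof}
Put $\mu=\lambda-s^2$. The hypothesis gives $\mu\geq c\tau^2$ and $s^2\leq\tau^2$, with $c$ depending on $\delta$. By \eqref{eq:asymp} we also have $|U-\mu|\leq C\tau^2/r$ and $|U'|\leq C\tau^2/r^2$.

\paragraph{Step 1: the weights.}
Let $a\in(0,\frac12)$ be small and let $R\geq1/a$ be large, both depending only on $M$ and $\delta$. Let $A\geq1$ be a further parameter, and set $R_1=R(A/a)^4$ and $L=8R_1$. Fix a smooth function $\psi$ which equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$. Define
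\begin{equation}
w=w_L,\qquad\varphi'=A\tau(R/r)^{1/4}\psi(r/R_1)^2,\qquad\varphi(R+1)=0.
\end{equation}
We claim that $B\geq\frac12\mu w'$. Since $w'/w\geq R/(2r^2)$, for large $R$ we have
\begin{equation}
(wU)'-C_0s^2wr^{-5}\geq\big(\mu-C\tau^2/R\big)w'\geq\tfrac34\mu w'.
\end{equation}
For $r\leq2R_1$ we have $w'/w\geq4/(5r)$. On $[R,R_1]$ we also have $\varphi''=-\varphi'/(4r)$ and $\varphi'\geq a\geq1/R$, so
\begin{equation}
(w\varphi'^2)'-\frac{w\varphi''^2}{4\varphi'}\geq\frac wr\Big(\frac3{10}\varphi'^2-\frac{\varphi'}{64r}\Big)\geq0.
\end{equation}
On $[R_1,2R_1]$ we have $\varphi'=a\tau\,p(r/R_1)^2$ for a fixed smooth function $p$. The same expression is then at least $-Ca\tau^2w'$, and hence at least $-\frac14\mu w'$ if $a$ is small. For $r\geq2R_1$ it vanishes. This proves the claim.

\paragraph{Step 2: conclusion.}
We have $\varphi\geq0$ for $r\geq R+1$ and $\varphi\geq A\tau/2$ for $r\geq R+2$. Let $\omega=\pi^{-1}(\{R+2<r<R+3\})$. Lemma \ref{lem:exterior} gives
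\begin{equation}\label{eq:two}
\norm u_{L^2(M_{R+4})}+\norm f\leq CX+Y,\qquad\norm u_{L^2(\omega)}+\norm f\leq Ce^{-A\tau/2}X+Y,
\end{equation}
where $Y=\norm f+e^{C_A\tau}(\norm fX)^{1/2}$ and $C$ is independent of $A$.

Suppose that $Y<e^{-A\tau/2}X$. We insert \eqref{eq:two} into Lemma \ref{lem:smallness}, with $\Omega=M_{R+4}$ and $\Omega_0=M_{R+1}$, to obtain
\begin{equation}
X\leq Ce^{(C-\beta A/2)\tau}X.
\end{equation}
Here $C$ and $\beta$ do not depend on $A$, and $\tau\geq1$. This is a contradiction once $A$ is fixed sufficiently large. Therefore $X\leq e^{A\tau/2}Y$, which implies the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolvent}]
Take $\delta$ from Lemma \ref{lem:threshold}. That lemma and Lemma \ref{lem:above} together cover all pairs $(\lambda,s)$, and summing over $s$ gives the estimate. By Stone's formula, the spectral measure of any compactly supported $f$ then has a locally bounded density. Such $f$ are dense in $L^2$, so the spectrum is purely absolutely continuous.
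\end{proof}

\subsection{Decay}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Choose $R$ with $K\Subset M_R$. The local elliptic estimate gives
\begin{equation}\label{eq:local}
E_K(u,t)\leq C\big(\norm u_{L^2(M_R)}^2+\norm{\partial_tu}_{L^2(M_R)}^2+\norm{\Delta u}_{L^2(M_R)}^2\big).
\end{equation}
For $0<\Lambda\leq1\leq\nu$, we split $u=u_1+u_2+u_3$ according to the spectral intervals $[0,\Lambda]$, $(\Lambda,\nu^2]$ and $(\nu^2,\infty)$ of $\Delta$.

The manifold $M$ is Ricci flat with cubic volume growth. By \cite{LY}, its heat kernel satisfies $p_t(x,x)\leq Ct^{-3/2}$ for $x\in M_R$ and $t\geq1$. Thus the kernel of $1_{[0,\lambda]}(\Delta)$ is at most $C\lambda^{3/2}$ on the diagonal of $M_R$, for $\lambda\leq1$. Integrating in $\lambda$, we find that $1_{M_R}\Delta^{-1/2}1_{[0,\Lambda]}(\Delta)$ has squared Hilbert--Schmidt norm at most $C\Lambda^{1/2}$. Together with \eqref{eq:local}, this gives
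\begin{equation}
E_K(u_1,t)\leq C\Lambda^{1/2}E(u).
\end{equation}

Next, Theorem \ref{thm:resolvent} and Stone's formula show that $\norm{1_{M_R}1_J(\sqrt\Delta)1_{M_R}}\leq e^{C\nu}|J|$ for every interval $J\subseteq[0,\nu]$. By Kato's smoothing theorem \cite[Section XIII.7]{RS},
\begin{equation}
\int_\R\norm{e^{\ii t\sqrt\Delta}\phi}_{L^2(M_R)}^2\,\dd t\leq2\pi e^{C\nu}\norm\phi^2
\end{equation}
for every $\phi$ with spectral support in $[0,\nu^2]$. We write $u_2$ as a sum of two half-waves and apply this to each term in \eqref{eq:local}. This gives
\begin{equation}
\int_\R E_K(u_2,t)\,\dd t\leq\Lambda^{-1}e^{C_2\nu}E(u)
\end{equation}
for some constant $C_2$.

Finally, conservation of energy gives $E_K(u_3,t)\leq\nu^{-2k}E_k(u)$. For large $T$ we take $\Lambda=T^{-1/2}$ and $\nu=(\log T)/(4C_2)$. The time average of $E_K(u,t)$ over $[0,T]$ is then at most $C(T^{-1/4}+\nu^{-2k})E_k(u)$, as required. For bounded $T$ the estimate follows from conservation of energy.
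\end{proof}

\section{Gravitational waves and special holonomy}\label{sec:gravity}

Let $I_1,I_2,I_3$ be the parallel complex structures on $M$. For a function $u$, define the symmetric 2-tensor
\begin{equation}
\mathcal Hu=\nabla^2u(I_1\cdot,I_2\cdot)+\nabla^2u(I_2\cdot,I_1\cdot).
\end{equation}
Building tensor modes from scalar ones in this way goes back to Hawking and Pope \cite{HP}. We write $\Delta_L$ for the Lichnerowicz Laplacian.

\begin{lem}\label{lem:TT}
The tensor $\mathcal Hu$ is trace free and divergence free, and $\Delta_L\mathcal Hu=\mathcal H\Delta u$. If $u$ has compact support, then $\norm{\mathcal Hu}^2=2\norm{\Delta u}^2$.
\end{lem}

\begin{proof}
The trace vanishes because $I_1$ and $I_2$ anticommute. For an orthonormal frame $(e_i)$, the sum $\sum_i\nabla^3u(e_i,I_ae_i,\cdot)$ is the curvature tensor contracted with a K\"ahler form and applied to $\dd u$. It therefore vanishes, since $g$ is Ricci flat. Hence each tensor $\nabla^2u(I_a\cdot,I_b\cdot)$ is divergence free in its first argument, and so $\mathcal Hu$ is divergence free.

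On a Ricci-flat manifold $\Delta_L\nabla^2u=\nabla^2\Delta u$. Moreover, $\Delta_L$ commutes with parallel endomorphisms of the bundle of 2-tensors (see e.g.\ \cite{SW}). This gives the commutation formula.

Finally, the quaternion relations give
\begin{equation}
|\mathcal Hu|^2=2|\nabla^2u|^2-2\operatorname{Re}\ip{\nabla^2u}{\nabla^2u(I_3\cdot,I_3\cdot)}.
\end{equation}
The last term integrates to zero, as its second factor is divergence free. The Bochner formula gives $\norm{\nabla^2u}=\norm{\Delta u}$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gravity}]
Let $N$, $u$ and $v$ be as in the proof of Theorem \ref{thm:lower}. Put $h=\mathcal Hu$, regarded as a tensor on $\R\times M$ with no time components. By Lemma \ref{lem:TT}, it is transverse and traceless and satisfies $\partial_t^2h+\Delta_Lh=0$. It therefore solves the linearised vacuum equations. Its data are supported in $K$, and their norm in $H^{k+2}\times H^{k+1}$ is at most $CN^{k+4}$.

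Up to a sign convention, $\mathcal E_h=\frac12\partial_t^2h$. It is gauge invariant because every component of the background curvature with a time index vanishes. We have
\begin{equation}
\partial_t^2h=-\tau_N^2e^{\ii\tau_Nt}\mathcal Hu_N+\mathcal H\partial_t^2v.
\end{equation}
By Lemma \ref{lem:TT}, the first term has norm at least $cN^4$, and it is supported in $K$. For the second, \eqref{eq:Duhamel} and the energy inequality give
\begin{equation}
\norm{\mathcal H\partial_t^2v}=\sqrt2\,\norm{\Delta\partial_t^2v}\leq C(1+t)\norm{(\Delta-\tau_N^2)u_N}_{H^3}.
\end{equation}
The right-hand side is $O(1)$ for $0\leq t\leq T$ if $C_1$ is large enough. Since $N$ is comparable to $(\log T)^{30}$, the result follows.
\end{proof}

\section{Physical interpretation}\label{sec:physics}

We close with some informal remarks, which play no part in the proofs.

\subsection{Long-lived states}

A wave of weight $s\neq0$ on a Kaluza--Klein monopole background describes a massive charged particle in four dimensions. The monopoles repel such a particle when it is slow, which is the content of Lemma \ref{lem:threshold}. Theorem \ref{thm:resolvent} says that, whatever its charge, no particle can be held for longer than a time exponential in its energy.

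Theorem \ref{thm:lower} and Corollary \ref{cor:gravity} show that massless particles, including gravitons, can be held for very long times. The monopoles exert no force on one another, so they may be placed around a ring, where they act as an optical fibre. The resulting states are not normalisable bound states, but their lifetimes exceed every power of their energy.

\subsection{Stability}

Proofs of nonlinear stability for the Einstein equations usually rely on polynomial decay of linear perturbations, with a finite loss of derivatives. Corollary \ref{cor:gravity} shows that supersymmetry does not guarantee such decay. Slow linear decay has been taken as evidence for nonlinear instability in other settings \cite{ERS,Keir1}. We prove nothing in that direction, and it would be interesting to know what happens for the spacetimes of Theorem \ref{thm:lower}.

\end{document}
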